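\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qbc}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\qed}{\quad Q.E.D.\par\medskip}

\title{Entire Solutions of the qKZ Equation\\
and Level One Characters of $\widehat{sl_N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

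\begin{document}
\maketitle

\begin{abstract}
We determine all entire solutions of the exchange and cyclicity equations
for the rational $R$-matrices of $sl_N$, with values in any tensor product
of fundamental representations. No integral ansatz is imposed.
The chiral solutions form a free module whose generators are counted by a
Kostka polynomial, and we find the exact range of the coupling constant in
which this holds. Summation over the particle contents gives the level one
characters of $\widehat{sl_N}$. For $N=2$ we deduce Nakayashiki's conjecture
on residues of $q$-hypergeometric integrals, read modulo null cycles, and his
conjecture on the kernel of the hypergeometric map.
\end{abstract}

\section{Introduction}
Local operators of a massive integrable field theory are counted by minimal
form factors, the pole-free solutions of the exchange and cyclicity
equations. Our subject is the classification of these solutions for the
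$SU(N)$ invariant Thirring model \cite{S}.

Two particles of the $SU(2)$ model show what to expect. Fix $c\in\C$, and put
$\hbar=2\pi i c$, $x_j=e^{\beta_j}$ and $(q)_n=\prod_{j=1}^n(1-q^j)$.
The entire function
$$
g_\gamma(\beta_1,\beta_2)=
\frac{e^{(\beta_1+\beta_2)/2}}{\Gamma(c\gamma+z)\,\Gamma(1+c\gamma-z)},
\qquad z=\frac{\beta_2-\beta_1}{2\pi i},
$$
satisfies, with $u=\beta_1-\beta_2$,
\begin{equation}\label{g}
g_\gamma(\beta_2,\beta_1)=-\frac{u+\hbar\gamma}{u-\hbar\gamma}\,
g_\gamma(\beta_1,\beta_2),\qquad
g_\gamma(\beta_2,\beta_1+2\pi i)=-g_\gamma(\beta_1,\beta_2).
\end{equation}
For $c=1/2$ and $\gamma=1$ these are the equations of the singlet channel.
The function $g_\gamma$ is homogeneous of degree one. For large $|\re u|$ and
bounded imaginary parts it has the size of $\max(|x_1|,|x_2|)$ times a power
of $|u|$. Thus it behaves like $x_1-x_2$, and its multiples by symmetric
polynomials have the character $q/(q)_2$.

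For $n$ particles of the $SU(2)$ model, Nakayashiki \cite{N1} studied the
$q$-hypergeometric solutions $\psi_P$ attached to anti-symmetric polynomials
$P(X_1,\dots,X_\ell)$. He found a module $U_{n,\ell}$ of polynomials for which
$\psi_P$ has no residue at $\beta_n=\beta_{n-1}+\pi i$. For its quotient
$M_{n,\ell}$ by the multiples of two null cycles $\Xi_1,\Xi_2$ he proved
\begin{equation}\label{N}
\ch M_{n,\ell}=\frac1{(q)_n}\Bigl(\qbc n\ell-\qbc n{\ell-1}\Bigr),
\qquad 0\le2\ell\le n.
\end{equation}
Weighted by $q^{n^2/4}$, these series add up to the level one branching
functions of $\widehat{sl_2}$. Jimbo, Miwa and Takeyama \cite{JMT} reproved
(\ref{N}) and extended it to the restricted sine-Gordon model. The polynomials
were lifted to towers of form factors in \cite{N2,JMMT}.

These works count polynomials. To count solutions they need three assumptions:
that every relevant solution is some $\psi_P$, that the sufficient condition
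for a vanishing residue is necessary \cite{N1}, and that $M_{n,\ell}$ maps
injectively to solutions \cite[\S2]{N2}. For $N>2$ there are integral formulae
\cite{S,Tk}, but we know of no count. We shall count the solutions themselves,
for every $N$.

Let $\Pi_k$, $0\le k\le\min(a,b)$, be the projection of
$\wedge^a\C^N\otimes\wedge^b\C^N$ onto the component whose diagram has columns
of lengths $\max(a,b)+k$ and $\min(a,b)-k$. Let $\mathsf P$ be the flip of the
two factors. The $R$-matrix is
$$
\check R(u)=\mathsf P\sum_k\rho_k(u)\Pi_k,\qquad
\rho_k(u)=\prod_{l=1}^k\frac{u+\hbar\gamma_l}{u-\hbar\gamma_l},\qquad
\gamma_l=l+\frac{|a-b|}2 .
$$
The particle content is a partition $\mu=(\mu_1,\dots,\mu_n)$ of $m$ with
$1\le\mu_j<N$. Let $n_a$ be the number of parts equal to $a$, and let
$\lambda=\mu'$ be the conjugate partition. A {\it solution} is a family of
functions $\psi_\ba(\beta_1,\dots,\beta_n)\in\bigotimes_j\wedge^{a_j}\C^N$,
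indexed by the rearrangements $\ba$ of $\mu$, such that
\begin{align}
\psi_{\dots,a_{j+1},a_j,\dots}(\dots,\beta_{j+1},\beta_j,\dots)
&=\check R_{j,j+1}(\beta_j-\beta_{j+1})\,\psi_\ba(\beta),\label{ex}\\
\psi_{a_2,\dots,a_n,a_1}(\beta_2,\dots,\beta_n,\beta_1+2\pi i)
&=\mathsf C\,\psi_\ba(\beta).\label{cy}
\end{align}
Here $\mathsf C$ moves the first tensor factor to the last place. These
equations imply the qKZ equation of level $c^{-1}-N$. The Thirring model is
the case $c=1/N$, with the scalar factor of the $S$-matrix removed.

A solution has {\it degree} $d$ if
$\psi(\beta_1+\theta,\dots,\beta_n+\theta)=e^{d\theta}\psi(\beta)$.
We call it {\it chiral} if, for each $\ba$ and $j$ and for almost all values
of the other variables,
\begin{equation}\label{chiral}
\psi_\ba=O(e^{\epsilon|\beta_j|})\ \text{ for all }\epsilon>0
\qquad(\re\beta_j\to-\infty,\ 0\le\im\beta_j\le2\pi).
\end{equation}
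For a partition $\nu$ of $m$ with at most $N$ parts, let $\Sol_{\mu,\nu}$ be the
space of all entire solutions whose values are $gl_N$ highest weight vectors
of weight $\nu$. Let $\cM_{\mu,\nu}$ be the span of its homogeneous chiral
elements. Give $x_j$ the type $a_j$. Let $\cO_\mu$ be the ring of holomorphic
functions of $x\in(\C^\times)^n$ that are symmetric in the variables of each
type, and let $R_\mu$ be its subring of polynomials. We write
$K_{\nu',\mu}(q)$ for the Kostka polynomial \cite[III.6]{Mac}.

\begin{theorem}\label{main}
Let $c\in\C\setminus\Q_{\le0}$. Then $\cM_{\mu,\nu}$ is a free $R_\mu$-module,
$\Sol_{\mu,\nu}=\cO_\mu\otimes_{R_\mu}\cM_{\mu,\nu}$, and
\begin{equation}\label{char}
\ch\cM_{\mu,\nu}=\frac{K_{\nu',\mu}(q)}{(q)_{n_1}\cdots(q)_{n_{N-1}}}.
\end{equation}
For each $c\in\Q_{\le0}$, formula (\ref{char}) fails for some $N,\mu,\nu$.
\end{theorem}

Let $\varpi_a$ be the fundamental weights of $sl_N$, with $\varpi_0=0$, so that
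$\lambda=\sum n_a\varpi_a$. Let $\mathsf Q$ be the root lattice, with roots of
square length $2$, and let $\chi_\nu(z)$ be the irreducible characters.

\begin{cor}\label{level}
For $c\notin\Q_{\le0}$ and $0\le k<N$,
$$
\sum_{|\mu|\equiv k\bmod N}q^{(\lambda,\lambda)/2}
\sum_\nu\chi_\nu(z)\ch\cM_{\mu,\nu}
=\frac1{(q)_\infty^{N-1}}
\sum_{\gamma\in\varpi_k+\mathsf Q}q^{(\gamma,\gamma)/2}z^\gamma .
$$
\end{cor}

The right hand side is the character of the level one module $V(\Lambda_k)$ of
$\widehat{sl_N}$, graded by conformal weight. For $N=2$ we have
$(\lambda,\lambda)/2=n^2/4$, and (\ref{char}) equals (\ref{N}). In this case
the spaces themselves agree. The notation is recalled in section 7.

\begin{theorem}\label{two}
Let $N=2$, $c=1/2$ and $0\le2\ell\le n$.
\begin{itemize}
\item[(i)] The map $P\mapsto\psi_P$ induces an isomorphism
$M_{n,\ell}\simeq\cM_{(1^n),(n-\ell,\ell)}$.
\item[(ii)] For $P\in\wedge^\ell H^{(n)}$, the residue of $\psi_P$ at
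$\beta_n=\beta_{n-1}+\pi i$ vanishes if and only if $\psi_P=\psi_{P'}$ for some
$P'\in U_{n,\ell}$.
\item[(iii)] If $P\in U_{n,\ell}$ and $\psi_P=0$, then
$P\in U_{n,\ell-1}\wedge\Xi_1+U_{n,\ell-2}\wedge\Xi_2$.
\end{itemize}
\end{theorem}

Part (ii) is the conjecture of \cite{N1}, read modulo null cycles as in
\cite{JMMT}. One cannot require $P'=P$: for $n\ge4$ the polynomial
$1\wedge\Xi_1$ has zero integral and is not in $U_{n,2}$. Part (iii) is the
conjecture of \cite[\S2]{N2}; the dimension estimates of \cite{JMT} are closely
related to it.

We construct solutions as connection coefficients of a trigonometric KZ
equation. Its compatibility with difference equations is due to Tarasov and
Varchenko \cite{TV1}. They also described solutions of the twisted qKZ
equation for vector representations by equivariant $K$-theory \cite{TV2}.
Our equations are untwisted, and so lie at a singular point of the KZ
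equation, which is resonant at level zero. We pass through the resonance by
means of the global basis of an extremal weight module. The last step, a
comparison of degrees followed by Cramer's rule, is modelled on \cite{N1}.
We do not treat other Lie algebras, or the extension of minimal solutions to
towers for $N>2$.

Section 2 gives a criterion for solutions to form a basis. Sections 3 and 4
study the KZ equation and its singular point. A basis is constructed in
section 5. Theorem \ref{main} is proved in section 6, and Theorem \ref{two}
in section 7.

\section{Determinant of solutions}
Let $Z=Z_\ba$ be the subspace of weight $(1^m)$ in
$\bigotimes_j\wedge^{a_j}\C^m$, and put $r=\dim Z$. It has the basis
$$
e_f=\bigotimes_{j=1}^n\ \bigwedge_{k\in f^{-1}(j)}e_k,\qquad
f:\{1,\dots,m\}\to\{1,\dots,n\},\quad\sharp f^{-1}(j)=a_j .
$$
The group $S_m\subset GL_m$ acts on $Z$. Let $\pi_\nu$ be its irreducible
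representations and $Z(\nu)$ the isotypic components. The multiplicity of
$\pi_\nu$ is $K_{\nu',\mu}(1)$. It is $1$ for $\nu=\lambda$, and it is $0$ unless
$\nu\le\lambda$ in the dominance order.

The operators $\check R$ and $\mathsf C$ are natural in the underlying vector
space. By Schur--Weyl duality, the space of entire $Z(\nu)$-valued solutions
is therefore $\pi_\nu\otimes\Sol_{\mu,\nu}$. Until section 6 we work with
$Z$-valued solutions.

For $i<j$ let $\gamma_k^{ij}=k+|a_i-a_j|/2$. Let $r_k^{ij}$ be the rank on $Z$ of
$\sum_{l\ge k}\Pi_l$ acting in the factors $i,j$. Set
$$
D_\ba(\beta)=\prod_{i<j}\prod_{k\ge1}
g_{\gamma_k^{ij}}(\beta_i,\beta_j)^{r_k^{ij}},\qquad
d_\mu=\deg D_\ba=\sum_{i<j}\sum_{k\ge1}r_k^{ij}.
$$

\begin{prop}\label{crit}
Let $c\notin\Q_{\le0}$. Suppose that $\psi^1,\dots,\psi^r$ are homogeneous chiral
entire solutions, linearly independent at some point, whose degrees add up to
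$d_\mu$. Then they form an $\cO_\mu$-basis of the entire solutions, and an
$R_\mu$-basis of the span of the homogeneous chiral ones.
\end{prop}

\pf Take first any $r$ entire solutions, and put
$Q_\ba=\det(\psi_\ba^1,\dots,\psi_\ba^r)/D_\ba$. In the bases $e_f$ we have
$\det\mathsf C=\pm1$ and
$$
\det\check R_{j,j+1}(u)=\pm\prod_k
\Bigl(\frac{u+\hbar\gamma_k^{j,j+1}}{u-\hbar\gamma_k^{j,j+1}}\Bigr)^{r_k^{j,j+1}}.
$$
By (\ref{g}), $Q$ is invariant up to sign under the substitutions in
(\ref{ex}) and (\ref{cy}). These generate $S_n\ltimes(2\pi i\Z)^n$. Hence
$Q_\ba^2$ is $2\pi i$-periodic in each variable.

We claim that $Q_\ba$ is entire. A pole must lie on a hyperplane
$\beta_j-\beta_i=2\pi iz$, and by periodicity the whole coset $z+\Z$ is then
contained in
$$
\bigcup_k\bigl(-c\gamma_k^{ij}-\Z_{\ge0}\bigr)\ \cup\
\bigcup_k\bigl(1+c\gamma_k^{ij}+\Z_{\ge0}\bigr).
$$
The coset meets both unions, so $c(\gamma_k^{ij}+\gamma_l^{ij})\in\Z$ for some
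$k,l$. Thus $c$ is rational, and so positive. But then the displayed set lies
in $\mathbb R\setminus[0,1]$ and contains no coset. This proves the claim.

Now take the solutions in the statement. By Stirling's formula, $1/D_\ba$ grows
at most polynomially in the limit (\ref{chiral}), for generic values of the
other variables. Hence the Laurent expansion of $Q_\ba^2$ in $x$ has no negative
powers. Since its degree is zero, $Q_\ba$ is a constant, and this constant is
not zero.

Write an entire solution as $\psi=\sum_bf_b\psi^b$. By Cramer's rule and the
claim, each $f_b$ is entire. By the uniqueness of the expansion it is invariant
under both substitutions, so $f_b\in\cO_\mu$. If $\psi$ is chiral, then $f_b$ has
no negative powers, as above. If $\psi$ is also homogeneous, then $f_b$ is a
polynomial. Conversely, polynomial combinations of the $\psi^b$ are chiral.\qed

\begin{lemma}\label{deg}
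Put $\cK_\mu(q)=\sum_\nu\dim\pi_\nu\,K_{\nu',\mu}(q)$. Then $\cK_\mu(1)=r$ and
$\frac{d\cK_\mu}{dq}(1)=d_\mu$.
\end{lemma}

\pf The polynomial $\cK_\mu$ is the coefficient of the Hall--Littlewood function
$P_\mu$ in $p_1^m$. By Pieri's rule \cite[III (3.2)]{Mac},
$$
\cK_\mu=\sum_{a:\,n_a>0}(1+q+\dots+q^{n_a-1})\,\cK_{\mu(a)},
$$
where $\mu(a)$ has one part $a$ replaced by $a-1$. Regard $f$ as building $n$
rows, the $k$-th box being added to row $f(k)$. Let $s_{ij}(f)$ count the steps
which add a box to row $j$ and make it as long as row $i$. The recursion gives
$\cK_\mu=\sum_fq^{\sum_{i<j}s_{ij}(f)}$. In particular $\cK_\mu(1)=r$.

The number $s_{ij}(f)$ depends only on the subword of $f$ in the letters $i,j$.
Fix the positions of all other letters. The sum of $s_{ij}(f)$ over the
remaining choices is the derivative at $q=1$ of $\cK$ for the two parts
$a_i,a_j$. Since $K_{(a+k,b-k),(a,b)}(q)=q^k$, this is the trace of
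$\sum_kk\Pi_k$ on the span of those $e_f$. Therefore
$\sum_fs_{ij}(f)=\sum_kr_k^{ij}$.\qed

\section{Auxiliary KZ equation}
Let $s_{kl}\in S_m$ be the transpositions and $\Omega=\sum E_{kl}\otimes E_{lk}$.
Consider the system
\begin{gather}
y_k\frac{\partial F}{\partial y_k}=A_kF,\qquad
A_k=\frac{J_k}{2\pi i}+\frac c2\sum_{l\ne k}\frac{y_k+y_l}{y_k-y_l}s_{kl}
\qquad(1\le k\le m),\label{KZ}\\
J_k=\sum_j\beta_jE_{kk}^{(j)}
-\frac\hbar2\sum_{i<j}[E_{kk}^{(i)},\Omega^{(ij)}],\nonumber
\end{gather}
for a $Z$-valued function $F$. Explicitly,
\begin{equation}\label{A}
A_ke_f=\frac{\beta_{f(k)}}{2\pi i}e_f
+c\sum_{l\ne k}\frac{y_{kl}^f}{y_k-y_l}s_{kl}e_f,
\end{equation}
where $y_{kl}^f$ is $y_k$, $(y_k+y_l)/2$ or $y_l$ according as $f(k)$ is less
than, equal to or greater than $f(l)$. Up to the sign character, $Z$ is the
subspace of weight $\ba$ in $(\C^n)^{\otimes m}$, and (\ref{A}) is the
trigonometric KZ system of $gl_n$. It is flat and $S_m$-equivariant
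\cite{Ch,TV1}.

Let $\cF(\beta)=\cF_\ba(\beta)$ be its $r$-dimensional solution space near the
chamber $0<y_1<\dots<y_m$. Put
$\mathsf C(y)e_f=(\prod_{f(k)=1}y_k)\,\mathsf Ce_f$.

\begin{lemma}[cf.\ \cite{TV1}]\label{comp}
The operators $\check R_{j,j+1}(\beta_j-\beta_{j+1})$ and $\mathsf C(y)$ map
$\cF_\ba(\beta)$ into the solution spaces for the parameters on the left hand
sides of (\ref{ex}) and (\ref{cy}) respectively.
\end{lemma}

\pf The gauge factor in $\mathsf C(y)$ adds $2\pi i$ to $\beta_1$. When exactly one
of $f(k),f(l)$ is $1$, it also interchanges $y_k$ and $y_l$ in $y_{kl}^f$.
This is the effect of making $1$ the largest letter.

The operator $\check R$ commutes with $S_m$, so it remains to intertwine $J_k$.
The terms involving a third factor contain the factors $j,j+1$ only through
the diagonal action of $gl_m$. We may thus take $n=2$. Let $\Omega_p$ be the
eigenvalue of $\Omega$ on the image of $\Pi_p$. The condition is
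$$
\rho_l(u)\bigl(u-\tfrac\hbar2(\Omega_p-\Omega_l)\bigr)
=\rho_p(u)\bigl(u+\tfrac\hbar2(\Omega_p-\Omega_l)\bigr)
\quad\text{whenever }\Pi_lE_{kk}^{(1)}\Pi_p\ne0 .
$$
In that case the two highest weights differ by zero or a root, so
$|p-l|\le1$. Comparing the contents of the two diagrams gives
$\Omega_{l-1}-\Omega_l=2\gamma_l$, and the condition follows.\qed

A {\it lifted solution} is a family $F_\ba(\beta,\cdot)\in\cF_\ba(\beta)$, entire
in $\beta$, which satisfies (\ref{ex}) and (\ref{cy}) with $\mathsf C(y)$ in place
of $\mathsf C$. It has degree $d$ if the shift of all $\beta_j$ by $\theta$
multiplies it by $e^{d\theta}(y_1\cdots y_m)^{\theta/2\pi i}$.

Let $\cH$ be the affine Hecke algebra of $GL_m$ over $\Z[v^{\pm1}]$. Its
generators $T_1,\dots,T_{m-1}$ and $Y_1^{\pm1},\dots,Y_m^{\pm1}$ are normalized by
$$
(T_k-v)(T_k+v^{-1})=0,\qquad T_kY_kT_k=Y_{k+1}.
$$
Grade it by $\deg T_k=0$ and $\deg Y_k=1$. Let $\cH_0$ be generated by the $T_k$,
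and $\cH^+$ by the $T_k$ and $Y_k$, without the $Y_k^{-1}$.

The monodromy of (\ref{KZ}) makes $\cF(\beta)$ an $\cH$-module with
$v=e^{\pi ic}$ \cite[Ch.\ 1]{Ch}. Here $Y_k$ is the continuation along
$y_k\mapsto e^{i\vartheta}y_k$, $0\le\vartheta\le2\pi$. The operator $T_k$ is the
positive half turn of $y_k,y_{k+1}$ combined with $s_{k,k+1}$. These operators
are holomorphic in $(c,\beta)$. The maps in Lemma \ref{comp} are single valued
and $S_m$-equivariant. Hence $\cH$ acts on lifted solutions, and the action
respects degrees.

\begin{lemma}\label{irr}
If $x_i/x_j\notin v^{\Z}$ for all $i\ne j$, then the $\cH$-module $\cF(\beta)$ is
irreducible.
\end{lemma}

\pf In the coordinates $y_1/y_2,\dots,y_{m-1}/y_m,y_m$ the system has logarithmic
poles with normal crossings at the origin. So the joint eigenvalues of the
$Y_k$ are the exponentials of those of the limits of $2\pi iA_k$. In this limit
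a term of (\ref{A}) with $f(k)\ne f(l)$ survives only if $k,l$ form an inversion
of $f$. The limits are therefore triangular, and the eigenvalue of $Y_k$
attached to $f$ is
$$
x_{f(k)}\,v^{\sharp\{l>k:\,f(l)=f(k)\}-\sharp\{l<k:\,f(l)=f(k)\}}.
$$
Thus the joint spectrum is simple. The element $\phi_k=T_kY_k-Y_kT_k$
interchanges the eigenvalues of $Y_k$ and $Y_{k+1}$, and
$$
\phi_k^2=(vY_k-v^{-1}Y_{k+1})(vY_{k+1}-v^{-1}Y_k).
$$
If $f(k)\ne f(k+1)$, it maps the eigenline of $f$ onto that of
$f\circ s_{k,k+1}$. These moves connect all the eigenlines.\qed

\section{Leading coefficients}
Restrict (\ref{KZ}) to the curve $y_k=e^{kt}$. It becomes
\begin{equation}\label{ode}
t\frac{dF}{dt}=(c\Sigma+tB(t))F,\qquad\Sigma=\sum_{k<l}s_{kl}.
\end{equation}
Here $B$ is holomorphic and $O(1+|\beta|)$ on a disc about $t=0$ which depends
only on $m$. The operator $\Sigma$ acts on $Z(\nu)$ by the sum $\kappa(\nu)$ of
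the contents of $\nu$. The function $\kappa$ is strictly increasing for the
dominance order. Let $Z[s]$, $s\in\Z$, be the eigenspaces of $\Sigma$.

If $c\notin\Q$, every solution is uniquely $F=\sum_st^{cs}F_s(t)$, where each
term is a solution and $F_s$ is holomorphic with $F_s(0)\in Z[s]$. Put
$$
\cF^s=\{F\mid F_{s'}=0\text{ for }s'<s\},\qquad
L_s:\cF^s\to Z[s],\quad L_sF=F_s(0).
$$
The decomposition may break down at rational $c$, but the filtration survives
if $c>0$. Fix $c_0\notin\Q_{\le0}$, and let $c$ vary in a small disc about $c_0$.

\begin{lemma}\label{filt}
The subspaces $\cF^s(\beta)$ and the maps $L_s$ extend holomorphically to all
such $c$ and all $\beta$. The map $L_s$ induces an isomorphism
$\cF^s/\cF^{s+1}\simeq Z[s]$.
\end{lemma}

\pf We use the usual normal form at a regular singular point. We look for
$W(t)=1+\sum_{p\ge1}W_pt^p$ such that $F=WG$ turns (\ref{ode}) into
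$$
t\frac{dG}{dt}=\Bigl(c\Sigma+\sum_{p\ge1}N_pt^p\Bigr)G .
$$
At order $p$, the matrix $(p-c\operatorname{ad}\Sigma)W_p+N_p$ is prescribed by
the earlier terms. Decompose it according to the eigenvalues $e\in\Z$ of
$\operatorname{ad}\Sigma$. Put the part with $c_0e=p$ into $N_p$, and solve for
$W_p$ in the other eigenspaces. On a small disc the divisors $p-ce$ which occur
are bounded below by a constant times $p$. Only finitely many $N_p$ are
non-zero. By the method of majorants, $W$ converges and is holomorphic in the
parameters.

Since $c_0\notin\Q_{\le0}$, the equation $c_0e=p$ forces $e>0$. So each $N_p$
raises $s$, and $\bigoplus_{s'\ge s}Z[s']$ is invariant. Define $\cF^s$ by
requiring that $G$ take values in this subspace. The $Z[s]$-component of $G$ is
then $t^{cs}$ times a constant vector, and we define $L_sF$ to be this vector.
For $c\notin\Q$ such solutions involve only the exponents $cs'+\Z$ with
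$s'\ge s$. By a count of dimensions, the two definitions agree.\qed

The top eigenspace of $\Sigma$ is $Z(\lambda)$. On it $\check R$ is just the flip.
Identify the spaces $Z_\ba(\lambda)$ by permuting the factors. Then each
$w\in Z(\lambda)$ is a constant solution. Put
$$
u_w=L_{\kappa(\lambda)}^{-1}w=t^{c\kappa(\lambda)}W(t)w .
$$
For $c\notin\Q$, the operators of Lemma \ref{comp} and multiplication by
$(y_1\cdots y_m)^{\theta/2\pi i}$ respect the decomposition by exponents, since
they are holomorphic at $t=0$. This has two consequences.
\begin{itemize}
\item[(a)] The family $u_w$ is a lifted solution of degree $0$. By continuity
this holds on the whole disc.
\item[(b)] If $c\notin\Q$ and $F$ is a lifted solution of degree $d$ lying in
$\cF^s$, then $L_sF$ is an entire solution of degree $d$.
\end{itemize}

Call $c$ {\it generic} if $v$ is transcendental. Then $\cH_0$ is semisimple, and
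its irreducible modules are the deformations of the $\pi_\nu$.

\begin{lemma}\label{type}
For generic $c$, the $\cH_0$-isotypic component of type $\nu$ in $\cF(\beta)$ lies
in $\cF^{\kappa(\nu)}$, and $L_{\kappa(\nu)}$ maps it isomorphically onto $Z(\nu)$.
The resulting action of $\cH_0$ on $Z(\nu)$ does not depend on $\beta$.
\end{lemma}

\pf The solutions $t^{cs}F_s(t)$ form the $v^{2s}$-eigenspace of the monodromy
around $t=0$. This monodromy is the full twist, which is central in $\cH_0$.
So the eigenspace is a submodule. Put $y=e^{t\eta}$. As $t\to0$, the system in
$\eta$ tends, locally uniformly off the diagonals, to
$$
dG=c\sum_{k<l}s_{kl}\,d\log(\eta_k-\eta_l)\,G .
$$
For $F$ in the eigenspace, $t^{-cs}F(e^{t\eta})$ tends to $L_sF$ at
$\eta=(1,\dots,m)$. It therefore converges along every path to a solution of the
limit system. Hence $L_s$ intertwines the two monodromies. The monodromy of the
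limit system on $\pi_\nu$ is the deformation of $\pi_\nu$; see \cite{GGOR}.\qed

Call a function of $\beta$ {\it moderate} if it is polynomially bounded on every
region $\{\re\beta_j\le K,\ |\im\beta_j|\le K\text{ for all }j\}$. Such a function
satisfies (\ref{chiral}).

\begin{lemma}\label{growth}
Let $F=hu_w$ with $h\in\cH^+$. If $F$ lies in $\cF^s$, then $L_sF$ is moderate.
\end{lemma}

\pf Put $\delta=\delta_0/(1+|\beta|)$. After the substitution $t=\delta\tau$, the
coefficients of (\ref{ode}) are bounded uniformly in $\beta$. The construction
of $W$ commutes with this substitution. So $W(\delta)^{\pm1}$ are uniformly
bounded if $\delta_0$ is small. It follows that $u_w$ is moderate at $t=\delta$,
and that $L_sF$ is moderate if $F$ is moderate at $t=\delta$. It remains to see
that $T_k$ and $Y_k$ preserve the latter property.

At $t=\delta$ the half turn has length $O(\delta)$, and the coefficients of
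(\ref{KZ}) along it are $O(\delta^{-1})$. So $T_k$ is bounded there.

Take the $e_f$ to be orthonormal. For real $t\in[\delta,1]$, the Hermitian part
of the coefficient of $dF/dt$ is $O(1/t)$, because $\re(\beta_j/2\pi i)$ is
bounded. Hence transport between $t=\delta$ and $t=1$, in either direction, is
bounded by a power of $\delta^{-1}$. At $t=1$, the equation along the circle
defining $Y_k$ is $dF/d\vartheta=iA_kF$. By (\ref{A}), the Hermitian part of
$iA_k$ is at most $\max_j\re\beta_j/2\pi+O(1)$. So $Y_k$ is bounded at $t=1$.\qed

\section{Construction of a basis}
\begin{prop}\label{basis}
Let $c_0\notin\Q_{\le0}$. At $c=c_0$ there are $r$ homogeneous moderate entire
solutions $\psi^b$ which are linearly independent at a generic point. Each
takes values in a single $Z(\nu)$, and for those in $Z(\nu)$ we have
$\sum_bq^{\deg\psi^b}=\dim\pi_\nu\,K_{\nu',\mu}(q)$.
\end{prop}

We first recall two facts from representation theory. Let $\bU$ be the
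$\Z[v^{\pm1}]$-form, with divided powers, of the quantum loop algebra of
$sl_{m+1}$. Let $\bU^{\ge}$ be generated by the divided powers of all Chevalley
generators except $f_0$. It is graded with $e_0$ in degree one and the other
generators in degree zero. Put $\omega=(1^m,0)$.

\medskip
\noindent{\it Extremal weight modules.}
Let $V(\lambda)=\bU\mathbf v_\lambda$ be the integral form of the universal
integrable module generated by an extremal vector of level zero weight
$\lambda=\sum n_a\varpi_a$. Let $\hat R$ be the ring of Laurent polynomials over
$\Z[v^{\pm1}]$ in groups of $n_a$ variables, symmetric in each group. It acts on
$V(\lambda)$ by $\bU$-endomorphisms.

\begin{theorem}[\cite{Nj,BN,NS,L}]\label{global}
The weight $\omega$ part of $V(\lambda)$ has an $\hat R$-basis $\mathcal B$, with
degrees $d(b)$ and types $\nu(b)$, which has the following properties.
\begin{itemize}
\item[(i)] $b=\xi_b\mathbf v_\lambda$ for some $\xi_b\in\bU^{\ge}$ of degree $d(b)$.
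\item[(ii)] Over $\Q(v)$, $b$ lies in the sum of the $U_v(sl_{m+1})$-isotypic
components with highest weights $\ge\nu(b)$.
\item[(iii)] $\sum_{\nu(b)=\nu}q^{d(b)}=\dim\pi_\nu\,K_{\nu',\mu}(q)$.
\end{itemize}
\end{theorem}

This statement is assembled from the references as follows. The global basis
of $V(\lambda)$ consists of the products $sb$, where $b$ runs over a finite set
and $s$ over the products of rational Schur functions in $\hat R$
(\cite[Theorem 1]{Nj}, \cite[\S4]{BN}). The Demazure submodule
$\bU^{\ge}\mathbf v_\lambda$ is spanned by a part of this basis and is stable
under the polynomials in $\hat R$. Its graded character is
$P_\lambda(z;q,0)/\prod_a(q)_{n_a}$ \cite{NS}, where \cite[VI.5]{Mac}
\begin{equation}\label{whit}
P_\lambda(z;q,0)=\sum_\nu K_{\nu',\mu}(q)\chi_\nu(z).
\end{equation}
At $v=1$ it is the global Weyl module (see \cite[\S1.2]{Ka}), which is free over
the polynomial ring \cite{CL}. Its direct summand in each $\hat Rb$ is thus free
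of rank one. After multiplying by a unit of $\hat R$, we may take $b$ to be the
generator. This gives (i).

By \cite[27.1.8]{L}, applied to each graded piece, the global basis is
compatible with the filtration by highest weights. This defines the types and
gives (ii). Multiplication by $s$ is an injective $\bU$-map, so it preserves
types. Hence (iii) follows from (\ref{whit}).

\medskip
\noindent{\it Affine Schur--Weyl duality} \cite{CP,G}.
The $m$-th tensor power $\mathbb T$ of the affinized vector representation is a
graded $(\bU,\cH)$-bimodule. Its weight spaces are indexed by compositions
$\alpha$ of $m$. They have the form $\be_\alpha\cH$, induced from the character
$T_k\mapsto v$ of the Young subalgebra $\cH_\alpha$. In particular $\be_\omega\cH$
is free of rank one. The algebra $\bU^{\ge}$ preserves
$\bigoplus_\alpha\be_\alpha\cH^+$. (A convention with the opposite grading is
changed into this one by $T_k\mapsto T_{m-k}$, $Y_k\mapsto Y_{m+1-k}^{-1}$.)

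Let $\varepsilon=\sum_{\sigma\in S_\lambda}v^{l(\sigma)}T_\sigma$. Then
\begin{equation}\label{SW}
(\bU\be_\lambda)_\omega=\be_\omega\cH\varepsilon,\qquad
(\bU^{\ge}\be_\lambda)_\omega\subset\be_\omega\cH^+\varepsilon .
\end{equation}
The inclusions from left to right hold because $\cH$ and $\cH^+$ are free over
$\cH_\lambda$. For the converse in the first formula, divided powers of the $f_i$
carry $\be_\lambda$ to $\be_\omega\varepsilon$ up to a unit. On $\be_\omega$, the
element $e_kf_k$ acts as $T_k+v^{-1}$. Since $\omega$ has a zero entry, monomials
in the $e_i$ and in the $f_i$ act on $\be_\omega$ as the two cyclic rotations.
These elements generate $\cH$.

\medskip
\noindent{\it Proof of Proposition \ref{basis}.}\quad
Take a sequence of generic values of $c$ tending to $c_0$. For each of them,
Lemma \ref{type} shows that $\varepsilon\cF(\beta)$ is a line, spanned by $u_w$
for a unit vector $w$ independent of $\beta$ and $\ba$. After passing to a
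subsequence, $w$ converges. We write $u=u_w$, both along the sequence and at
the limit. It vanishes for no $\beta$.

For $b\in\mathcal B$ use (\ref{SW}) to write
$\xi_b\be_\lambda=\be_\omega h_b\varepsilon$, with $h_b\in\cH^+$ of degree $d(b)$.
Put $F^b=h_bu$. This is a lifted solution of degree $d(b)$, and it converges
along the sequence.

Let $c$ be generic, and let $\ba,\beta$ be arbitrary. Consider the finite
dimensional $\bU$-module $\mathbb V=\mathbb T\otimes_\cH\cF(\beta)$. Its weight
$\omega$ part is $\be_\omega\otimes\cF(\beta)\simeq\cF(\beta)$. Under this
identification the isotypic components for $U_v(sl_{m+1})$ correspond to those
for $\cH_0$. Thus all highest weights of $\mathbb V$ are $\le\lambda$, and
$\dim\mathbb V_\lambda=1$. Write $u=\varepsilon u'$. The vector
$\be_\lambda\otimes u'$ is extremal, since its weight is a vertex of the weight
polytope. We obtain a homomorphism $\Phi:V(\lambda)\to\mathbb V$ such that
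\begin{equation}\label{Phi}
\Phi(\xi\mathbf v_\lambda)=\be_\omega\otimes hu
\qquad\text{whenever}\quad\xi\be_\lambda=\be_\omega h\varepsilon .
\end{equation}
In particular $\Phi(b)=\be_\omega\otimes F^b$. By Theorem \ref{global} (ii) and
Lemma \ref{type},
$$
F^b\in\cF^{\kappa(\nu(b))},\qquad
\psi^b:=L_{\kappa(\nu(b))}F^b\in Z(\nu(b)).
$$
By (b) of section 4, $\psi^b$ is an entire solution of degree $d(b)$. All these
properties pass to $c_0$ by Lemma \ref{filt}. There $\psi^b$ is moderate by
Lemma \ref{growth}.

It remains to prove the independence at $c_0$. Fix $\beta$ satisfying the
hypothesis of Lemma \ref{irr} at $c_0$. For generic $c$ and $p\in\hat R$ we have
$\Phi\circ p=\chi(p)\Phi$ with a scalar $\chi(p)$, because $\mathbb V_\lambda$ is a
line. Choose $\xi$ with $\xi\be_\lambda=\be_\omega\varepsilon$, and apply
(\ref{Phi}) to $p\,\xi\mathbf v_\lambda\in\bU\mathbf v_\lambda$. This gives
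$\chi(p)u=h_pu$, with $h_p\in\cH$ independent of $c$. Since $u$ has a non-zero
limit, $\chi(p)$ converges along the sequence.

Given $h\in\cH$, choose $\xi$ with $\xi\be_\lambda=\be_\omega h\varepsilon$, and
expand $\xi\mathbf v_\lambda=\sum_bp_bb$ with $p_b\in\hat R$. Then
$hu=\sum_b\chi(p_b)F^b$ for generic $c$. In the limit, $hu$ lies in the span of
the $F^b(\beta)$. By Lemma \ref{irr}, these $r$ vectors span $\cF(\beta)$ at
$c_0$, and so form a basis. Exactly $\dim Z[s]$ of them have
$\kappa(\nu(b))=s$. Hence they give bases of the quotients $\cF^s/\cF^{s+1}$, and
the $\psi^b(\beta)$ form a basis of $Z$.\qed

\section{Character formula}
\noindent{\it Proof of Theorem \ref{main}.}\quad
By Lemma \ref{deg}, the solutions of Proposition \ref{basis} satisfy the
hypotheses of Proposition \ref{crit}. Those with values in $Z(\nu)$ therefore
form an $\cO_\mu$-basis of $\pi_\nu\otimes\Sol_{\mu,\nu}$ and an $R_\mu$-basis of
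$\pi_\nu\otimes\cM_{\mu,\nu}$. A graded direct summand of a finitely generated
free $R_\mu$-module is free. Cancelling $\pi_\nu$, we obtain all the assertions
for $c\notin\Q_{\le0}$.

Let $c\in\Q_{\le0}$. Choose an integer $\gamma\ge2$ with $c\gamma\in\Z$. Put
$$
N=2\gamma,\qquad\mu=(N-1,1),\qquad\nu=(1^N).
$$
The zeros of $g_\gamma$ include all $z\in\Z$, so $g_\gamma/(x_1-x_2)$ is entire.
Multiply it by an $sl_N$-invariant vector $w$ for $\ba=(N-1,1)$, and by
$\mathsf Pw$ for $\ba=(1,N-1)$. By (\ref{g}) this is a chiral solution of degree
$0$. Since $K_{\nu',\mu}(q)=q$, formula (\ref{char}) fails.\qed

The proof also shows that every element of $\cM_{\mu,\nu}$ is moderate when
$c\notin\Q_{\le0}$.

\medskip
\noindent{\it Proof of Corollary \ref{level}.}\quad
By (\ref{char}) and (\ref{whit}), the sum over $\nu$ is
$P_\lambda(z;q,0)/\prod_a(q)_{n_a}$. The following expansion is known
(\cite{CF}; see also \cite{KL}):
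$$
\sum_{\lambda\text{ dominant}}
\frac{q^{(\lambda,\lambda)/2}P_\lambda(z;q,0)}{\prod_a(q)_{n_a}}
=\frac1{(q)_\infty^{N-1}}\sum_\gamma q^{(\gamma,\gamma)/2}z^\gamma ,
$$
where $\gamma$ runs over the weight lattice. Take the terms whose weights lie
in $\varpi_k+\mathsf Q$.\qed

\section{The case of $sl_2$ at level zero}
Let $N=2$, $c=1/2$ and $0\le2\ell\le n$. Put $R=R_{(1^n)}$,
$\cM=\cM_{(1^n),(n-\ell,\ell)}$ and $H^{(n)}=\bigoplus_{k<n}RX^k$. Elements of
$\wedge^\ell H^{(n)}$ are anti-symmetric polynomials in $X_1,\dots,X_\ell$, graded
by $\deg X_a=-1$ and $\deg x_j=1$. The submodule $U_{n,\ell}$ consists of those
which vanish at $x_n=-x_{n-1}$, $X_\ell=\pm x_n^{-1}$. Put
\begin{gather*}
\Theta_j(X)=(-1)^{n-j}\prod_{k\le j}(1+x_kX)\prod_{k>j}(1-x_kX),\qquad
2\Xi_1=\Theta_n-\Theta_0,\\
2\Xi_2=\frac{X_1-X_2}{X_1+X_2}
\bigl(\Theta_n(X_1)\Theta_n(X_2)-\Theta_0(X_1)\Theta_0(X_2)\bigr)
+\Theta_n\wedge\Theta_0 .
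\end{gather*}
Then $\Xi_k\in U_{n,k}$, and
$M_{n,\ell}=U_{n,\ell}/(U_{n,\ell-1}\wedge\Xi_1+U_{n,\ell-2}\wedge\Xi_2)$.

The components of $\psi_P$ are indexed by $m_1<\dots<m_\ell$. With
$X_a=e^{-\alpha_a}$, they are
\begin{multline}\label{int}
\int_{C^\ell}P\prod_{a<b}(\alpha_a-\alpha_b+\pi i)
\prod_{a=1}^\ell\Biggl(\frac{d\alpha_a}{\alpha_a-\beta_{m_a}}
\prod_{j<m_a}\frac{\alpha_a-\beta_j+\pi i}{\alpha_a-\beta_j}\\
\times\prod_{j=1}^n
\frac{\Gamma\bigl(\frac{\alpha_a-\beta_j+\pi i}{-2\pi i}\bigr)}
{\Gamma\bigl(\frac{\alpha_a-\beta_j}{-2\pi i}\bigr)(1-X_ax_j)}\Biggr).
\end{multline}
The contour $C$ runs from $-\infty$ to $\infty$ and separates the points
$\beta_j-2\pi i\Z_{\ge0}$ from the points $\beta_j-\pi i+2\pi i\Z_{\ge0}$.

We use the following known facts \cite{NPT,NT,N1,T}. The function $\psi_P$ is a
meromorphic solution of (\ref{ex}) and (\ref{cy}) with values in highest weight
vectors, and $P\mapsto\psi_P$ preserves degrees. The pole at
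$\beta_n=\beta_{n-1}+\pi i$ is at most simple, and it is absent if
$P\in U_{n,\ell}$. Finally, $\psi_P=0$ if and only if $P$ lies in the ideal
generated by $\Xi_1,\Xi_2$ over the symmetric periodic meromorphic functions.

\begin{lemma}\label{hyp}
Every $\psi_P$ satisfies (\ref{chiral}). It is entire if its residue at
$\beta_n=\beta_{n-1}+\pi i$ vanishes.
\end{lemma}

\pf Let $\re\beta_j\to-\infty$, the other variables being fixed and generic.
We can keep $C$ in a fixed horizontal strip, at a fixed distance from all the
points $\beta_k+\pi i\Z$, and straight except for detours of bounded length.
On $C$ we then have $|\prod_k(1-Xx_k)|\ge\text{const}\cdot\max(1,|X|)^{n-1}$.
So $P/\prod_{a,k}(1-X_ax_k)$ is bounded. By Stirling's formula, the rest of the
integrand is at most a power of $|\beta_j|$ times
$\prod_a(1+|\alpha_a|)^{\ell-2-n/2}$. This is integrable because $2\ell\le n$.

Poles arise only from pinching of $C$. They lie on hyperplanes
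$\beta_k-\beta_j=z$ with $j<k$ and $z\in\pi i+2\pi i\Z$. At a generic point of
such a hyperplane, the other variables can be moved past $\beta_j$ and $\beta_k$
by (\ref{ex}). Hence the set $E$ of the values of $z$ without a pole does not
depend on $j,k$. By (\ref{cy}), $z\in E$ implies $2\pi i-z\in E$. By (\ref{ex}),
$z\in E$ implies $-z\in E$ unless $z=-\pi i$. Starting from $\pi i\in E$, we reach
$-\pi i,3\pi i,-3\pi i,\dots$ in turn.\qed

\begin{lemma}\label{cycles}
There are homogeneous $P_S\in U_{n,\ell}$ such that the $\psi_{P_S}$ are linearly
independent over $R$ and $\sum_Sq^{\deg P_S}=\qbc n\ell-\qbc n{\ell-1}$.
\end{lemma}

\pf We use the fermionic basis of \cite{T,JMT},
$$
\theta_j=\tfrac12(\Theta_j-\Theta_{j-1})
=(-1)^{n-j}\prod_{k<j}(1+x_kX)\prod_{k>j}(1-x_kX).
$$
For $S\subset\{1,\dots,n\}$ let $\theta_S$ be the increasing exterior product.
For an interval $I$ put $\sigma_k(I)=\sum_{S\subset I,\,\sharp S=k}\theta_S$, and
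omit $I$ when it is the whole set. Summation over $j$ of the identity
$$
\frac{X_1-X_2}{X_1+X_2}
\bigl(\Theta_j(X_1)\Theta_j(X_2)-\Theta_{j-1}(X_1)\Theta_{j-1}(X_2)\bigr)
=\Theta_{j-1}\wedge\Theta_j
$$
gives $\Xi_2=2\sigma_2$. Also $\Xi_1=\sigma_1$. Since
$\sigma_2^{\wedge k}=k!\,\sigma_{2k}$ and $\sigma_1\wedge\sigma_{2k}=\sigma_{2k+1}$,
we have $\sigma_k\in U_{n,k}$ for all $k$.

Let $S=\{m_1<\dots<m_\ell\}$ with $m_a\ge2a$ for all $a$. These sets are the
second rows of the standard tableaux of shape $(n-\ell,\ell)$. Call $j$ a descent
if $j\notin S$ and $j+1\in S$. Cut $\{1,\dots,n\}$ after each descent into
intervals $I_1,I_2,\dots$. Let $d_j$ be the number of descents $\ge j$, and put
$k_p=\sharp(S\cap I_p)$. Define
$$
\tau_S=\sigma_{k_1}(I_1)\wedge\sigma_{k_2}(I_2)\wedge\cdots,\qquad
P_S=\sum_w w\Bigl(x^d\,\tau_S\,{\prod_{i<j}}'\,\frac{x_i+x_j}{x_i-x_j}\Bigr).
$$
Here $\prod'$ is over the pairs in different intervals. The permutation $w$ acts
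on $x$ and runs over $S_n$ modulo the stabilizer of the intervals.

Up to sign, $\sigma_k(I)$ is the element $\sigma_k$ for the variables in $I$,
multiplied for each of its variables $X$ by
$\prod_{j<I}(1+x_jX)\prod_{j>I}(1-x_jX)$. So the sum is well defined. It is
symmetric with at most simple poles on the diagonals, and hence is a
polynomial. Put $x_n=-x_{n-1}$ and $X_\ell=\pm x_n^{-1}$. A summand in which
$x_{n-1},x_n$ belong to different intervals vanishes because of $\prod'$.
Suppose that they belong to the same interval $I$. Then $X_\ell$ occurs either
in $\sigma_k(I)$, which vanishes, or in another factor, which is divisible by
$1-x_n^2X_\ell^2$. Thus $P_S\in U_{n,\ell}$. Its degree $\sum d_j$ is the major
index of the tableau, whose generating function is the one stated.

For the independence we construct functionals which kill the null cycles.
For adjacent indices $j,j'$, apply $\partial/\partial\theta_{j'}-\partial/\partial\theta_j$
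and then set $\theta_j=\theta_{j'}=0$. This operation kills $\sigma_1$ and
$\sigma_2$. So it maps the ideal they generate into the corresponding ideal in
the remaining generators. Given $S$, pair $m_1,m_2,\dots$ successively with the
largest smaller index not yet paired, and compose the $\ell$ operations. The
resulting functional $\iota_S$ on the $\ell$-th exterior power kills the ideal.

Write $|S|$ for the sum of the elements of $S$. We have
$\iota_S(\theta_S)=\pm1$, and $\iota_S(\theta_{S'})\ne0$ implies $S'=S$ or
$|S'|<|S|$. In each interval the elements of $S$ come first. Hence $\tau_S$ is
$\theta_S$ plus terms $\theta_{S'}$ with $|S'|>|S|$. The matrix
$(\iota_{S'}(\tau_S))$ is therefore triangular and invertible.

Now put $x_j=\epsilon^j$ and let $\epsilon\to0$. In the basis
$x_1\cdots x_kX^k$, $0\le k<n$, all the $w(\theta_j)$ have bounded coefficients.
The $k$-th coefficient of $\theta_j$ tends to $\pm1$ for $k<j$ and to $0$ for
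$k\ge j$. So the $\theta_j$ form a basis, in which the $w(\theta_j)$ stay bounded.
The monomial $x^d$ dominates its other rearrangements, and the products
$\prod'$ tend to $\pm1$. Consequently
$x^{-d}\iota_{S'}(P_S)\to\iota_{S'}(\tau_S)$, and $\det(\iota_{S'}(P_S))$ is not
identically zero.

If $\sum f_S\psi_{P_S}=0$, then $\sum f_SP_S$ lies in the ideal of
$\Xi_1,\Xi_2$. It is killed by every $\iota_{S'}$, and so all $f_S$ vanish.\qed

\noindent{\it Proof of Theorem \ref{two}.}\quad
By Lemma \ref{hyp}, $P\mapsto\psi_P$ induces a graded map $M_{n,\ell}\to\cM$.
For $\nu=(n-\ell,\ell)$ we have
$K_{\nu',(1^n)}(q)=\qbc n\ell-\qbc n{\ell-1}$. By Lemma \ref{cycles} and
Theorem \ref{main}, the image contains a free submodule with the same character
as $\cM$. So the map is surjective. By (\ref{N}) it is bijective. This proves
(i) and (iii).

If the residue of $\psi_P$ vanishes, then so does the residue for each
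homogeneous component of $P$. By Lemma \ref{hyp}, $\psi_P\in\cM$, and (ii)
follows from (i).\qed

\begin{thebibliography}{99}
\bibitem{BN} J. Beck and H. Nakajima, Crystal bases and two-sided cells of
quantum affine algebras, Duke Math. J. 123 (2004).
\bibitem{CL} V. Chari and S. Loktev, Weyl, Demazure and fusion modules for the
current algebra of $sl_{r+1}$, Adv. Math. 207 (2006).
\bibitem{CP} V. Chari and A. Pressley, Quantum affine algebras and affine Hecke
algebras, Pacific J. Math. 174 (1996).
\bibitem{Ch} I. Cherednik, {\it Double Affine Hecke Algebras}, Cambridge
University Press, 2005.
\bibitem{CF} I. Cherednik and B. Feigin, Rogers--Ramanujan type identities and
Nil-DAHA, Adv. Math. 248 (2013).
\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, On the category
$\mathcal O$ for rational Cherednik algebras, Invent. Math. 154 (2003).
\bibitem{G} R. M. Green, The affine $q$-Schur algebra, J. Algebra 215 (1999).
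\bibitem{JMMT} M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, Form factors and
action of $U_{\sqrt{-1}}(\widetilde{sl}_2)$ on $\infty$-cycles,
arXiv:math/0305323.
\bibitem{JMT} M. Jimbo, T. Miwa and Y. Takeyama, Counting minimal form factors
of the restricted sine-Gordon model, arXiv:math-ph/0303059.
\bibitem{Ka} S. Kato, Frobenius splitting of Schubert varieties of
semi-infinite flag manifolds, Forum Math. Pi 9 (2021).
\bibitem{KL} S. Kato and S. Loktev, A Weyl module stratification of integrable
representations, Comm. Math. Phys. 368 (2019).
\bibitem{L} G. Lusztig, {\it Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem{Mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.
\bibitem{NS} S. Naito and D. Sagaki, Demazure submodules of level-zero extremal
weight modules and specializations of Macdonald polynomials, arXiv:1404.2436.
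\bibitem{Nj} H. Nakajima, Extremal weight modules of quantum affine algebras,
arXiv:math/0204183.
\bibitem{N1} A. Nakayashiki, Residues of $q$-hypergeometric integrals and
characters of affine Lie algebras, Comm. Math. Phys. 240 (2003).
\bibitem{N2} A. Nakayashiki, The chiral space of local operators in
$SU(2)$-invariant Thirring model, arXiv:math/0303192.
\bibitem{NPT} A. Nakayashiki, S. Pakuliak and V. Tarasov, On solutions of the KZ
and qKZ equations at level zero, arXiv:q-alg/9712002.
\bibitem{NT} A. Nakayashiki and Y. Takeyama, On form factors of $SU(2)$
invariant Thirring model, arXiv:math-ph/0105040.
\bibitem{S} F. A. Smirnov, {\it Form Factors in Completely Integrable Models of
Quantum Field Theory}, World Scientific, 1992.
\bibitem{Tk} Y. Takeyama, Form factors of $SU(N)$ invariant Thirring model,
arXiv:math-ph/0112025.
\bibitem{T} V. Tarasov, Completeness of the hypergeometric solutions of the qKZ
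equation at level zero, Amer. Math. Soc. Transl. Ser. 2, 201 (2000).
\bibitem{TV1} V. Tarasov and A. Varchenko, Difference equations compatible with
trigonometric KZ differential equations, Int. Math. Res. Not. (2000).
\bibitem{TV2} V. Tarasov and A. Varchenko, $q$-Hypergeometric solutions of
quantum differential equations, quantum Pieri rules, and Gamma theorem,
arXiv:1710.03177.
\end{thebibliography}
\end{document}
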